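# Chopped ideals of general points: short proofs and the full planar case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesmundo, Kayser and Telen conjectured the Hilbert function of the ideal generated by the lowest-degree equations of general points in $\mathbb P^n$. They proved the conjecture for three families and checked finitely many further cases by computer. We replace their liaison argument for the maximal family by linear algebra on the lattice points of a simplex. We also prove the conjecture for every number of points in the plane, which replaces their planar argument and all their planar computations. Their computer checks in dimensions 3 to 10 are reduced in number, but not eliminated.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, $S=k[x_0,\dots,x_n]$ with $n\ge1$, and $h(t)=\dim S_t$. Given $r\ge1$, let $d$ be the least integer with $h(d)\ge r$, and put $s=h(d)-r$.

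For a set $Z$ of $r$ points in $\mathbb P^n$ with ideal $I=I(Z)$, the *chopped ideal* $J=J(Z)$ is the ideal generated by $I_d$. Write $H_Z(t)=\dim(S/J)_t$. Define $c(t)$ by
$$\sum_t c(t)T^t=\frac{(1-T^d)^s}{(1-T)^{n+1}},\qquad\text{so that}\qquad c(t)=\sum_{j\ge0}(-1)^j\binom sj h(t-jd).$$
Let $\tau$ be the least $t>d$ with $c(t)\le r$, or $\infty$ if there is none. The *Expected Syzygy Conjecture* [GKS, Conjecture 1] says that, for general $Z$,
$$H_Z(t)=c(t)\ \text{ for } t<\tau,\qquad H_Z(t)=r\ \text{ for }t\ge\tau. \tag{1}$$
The number $\tau-d$ is the predicted *saturation gap*.

### Previous results

The best result I know is the main theorem of [GKS]. It establishes (1) in four cases.

- **(A)** $r=h(d)-(n+1)$, for all $n$ and $d$.
- **(B)** $n=2$, $d$ is odd and $r=(d+1)^2/2$.
- **(C)** $nr\le(n+1)h(d)-h(d+1)$, provided that $n\le4$ or that the Ideal Generation Conjecture holds for $(n,r)$.
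- **(D)** $r$ is at most the following bound.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| bound | 2343 | 2296 | 1815 | 1272 | 908 | 767 | 479 | 207 | 267 |

Their proof of (A) uses the multisecant lemma to show that $J$ cuts out $Z$. It then places $Z$ in a reduced complete intersection and counts syzygies by liaison. The count could also be taken from Dimca and Popescu [DP], who use Cayley–Bacharach theory, but one must still show first that $J$ cuts out $Z$.

Their proof of (B) uses the minimal resolution of general plane points, the multisecant lemma, and a symmetry argument on $(\mathbb P^2)^r$. Case (C) is deduced from the literature, and (D) is a computer calculation.

### What is new

**Theorem 1.** *Formula (1) holds for general $Z$ whenever $s\le n+1$. If $s=n+1$, the gap is $\max\{1,(n-1)d-(n+1)\}$.*

This contains (A). The proof uses one explicit configuration: the lattice points of a simplex, without its vertices. It needs no liaison, no multisecant lemma and no general position theorem.

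**Theorem 2.** *Formula (1) holds for any number of general points in $\mathbb P^2$. If $s\ge3$, the gap is $\max\{1,\lceil 2d/(s-1)\rceil-3\}$.*

This contains (B) and the planar parts of (C) and (D). To my knowledge it is new. A reader who wants only (B) can stop after §4.1.

Section 5 completes (C) and (D) using two inputs that the original proof also uses:

- for (C) with $n=3,4$, the theorems of Ballico and Walter;
- for (D) with $n\ge3$, the machine computations of [GKS].

Proposition 6 shows that only some of those computations are needed. I have not rerun them, and I do not have a computer-free proof of the columns $n\ge3$. Theorems 1 and 2 use neither input, and no result of [GKS].

If $s=0$, then $J=0$, $c=h$ and $\tau=\infty$, so (1) is trivial. This also covers (A) when the $d$ in its formula is not minimal, which happens only for $n=1$ and for three points in the plane. From now on $s\ge1$, which forces $d\ge1$ and $n\ge2$.

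## 2. One example suffices

The first lemma is the standard argument behind Fröberg's inequality [F].

**Lemma 3.** *Let $f_1,\dots,f_s\in S_d$, and let $H$ be the Hilbert function of $S/(f_1,\dots,f_s)$. Let $K_i$ be the kernel of multiplication by $f_i$ on $S/(f_1,\dots,f_{i-1})$. If all $K_i$ vanish, then $H=c$. Otherwise, let $j$ be the least degree in which some $K_i$ is nonzero. Then $H(t)=c(t)$ for $t<d+j$, and $H(d+j)>c(d+j)$.*

*Proof.* Passing to the quotient by $f_i$ multiplies the Hilbert series by $1-T^d$ and adds $T^d\operatorname{Hilb}(K_i)$. Hence
$$\sum_t\bigl(H(t)-c(t)\bigr)T^t=T^d\sum_{i=1}^s(1-T^d)^{s-i}\operatorname{Hilb}(K_i).$$
The lowest term of each nonzero summand has a positive coefficient. ∎

Let $U\subset(\mathbb P^n)^r$ be the open set where evaluation $S_d\to k^r$ is onto. Over $U$ the spaces $I(Z)_d$ form a vector bundle of rank $s$. So each $H_Z(t)$ is upper semicontinuous on $U$. For $Z\in U$ we have $H_Z(t)=c(t)$ for $t\le d$.

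**Lemma 4.** *Suppose that some $Z\in U$ and some $t_1>d$ satisfy*
$$H_Z(t)\le\max\{c(t),r\}\quad(d<t<t_1),\qquad H_Z(t_1)\le r.$$
*Then $\tau\le t_1$, and (1) holds both for this $Z$ and for general $Z$.*

*Proof.* The hypotheses are open conditions on $U$, so it suffices to treat the given $Z$.

By Lemma 3, the first discrepancy between $H_Z$ and $c$, if there is one, has $H_Z>c$. If $\tau>t_1$, then $H_Z\le c$ up to degree $t_1$, with strict inequality at $t_1$. This is impossible, so $\tau\le t_1$. Now $H_Z\le c$ below degree $\tau$, and therefore $H_Z=c$ there. Also $H_Z(\tau)\le r$. Since $J\subset I$ and $\dim(S/I)_t=r$ for $t\ge d$, we get $J_\tau=I_\tau$.

It remains to show that $I_{t+1}=S_1I_t$ for $t>d$. Choose a linear form $y$ that vanishes at no point of $Z$. Forms of degree $t-1$ take arbitrary values on $Z$, so $S_t=I_t+yS_{t-1}$. Thus $S_{t+1}=S_1I_t+yS_t$. Write $f\in I_{t+1}$ as $g+yu$ with $g\in S_1I_t$. Then $u$ vanishes on $Z$, so $f\in S_1I_t$. ∎

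## 3. Proof of Theorem 1

Regard $\Lambda=\{\alpha\in\mathbb Z_{\ge0}^{n+1}:|\alpha|=d\}$ as a set of $h(d)$ points of $\mathbb P^n$, where $|\alpha|=\sum\alpha_i$. Put $w=(x_0+\dots+x_n)/d$, which equals $1$ on $\Lambda$. We use the classical Lagrange basis of the simplex:
$$F_\alpha=\prod_{i=0}^n\ \prod_{j=0}^{\alpha_i-1}(x_i-jw)\in S_d\qquad(\alpha\in\Lambda).$$
For $\beta\in\Lambda$, we have $F_\alpha(\beta)\ne0$ exactly when $\beta_i\ge\alpha_i$ for all $i$, that is, when $\beta=\alpha$. So the $F_\alpha$ form a basis of $S_d$.

Let $Z$ be $\Lambda$ with $s$ of the vertices $de_0,\dots,de_n$ removed. Then $Z\in U$, and $J$ is generated by the corresponding $s$ of the forms
$$f_i=x_i(x_i-w)\cdots(x_i-(d-1)w).$$

### The case $s\le n$

Remove $de_1,\dots,de_s$. The $n+1$ forms $f_1,\dots,f_n,w$ have no common zero in $\mathbb P^n$, so they form a regular sequence. Having no common zero is an open condition on $f_1,\dots,f_s$. So the chopped ideal of a general configuration is also generated by a regular sequence, and its quotient has Hilbert function $c$. This is (1) if $\tau=\infty$. Otherwise apply Lemma 4 with $t_1=\tau$.

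### The case $s=n+1$

Here $d\ge2$, because $r\ge1$. Put
$$G=\{0,\dots,d-1\}^{n+1}\subset k^{n+1},\qquad \ell=x_0+\dots+x_n-d,\qquad \sigma=(n+1)(d-1).$$
Then $Z$ is the slice $\ell=0$ of the grid $G$. The generating function of $c$ is $(1+T+\dots+T^{d-1})^{n+1}$, so
$$c(t)=\#\{\alpha\in G:|\alpha|=t\}=c(\sigma-t).$$

**Step 1: pass to functions on the grid.** Let $P_t$ be the space of functions on $G$ given by polynomials of degree at most $t$. Let $p(x)=x(x-1)\cdots(x-d+1)$.

By division, a polynomial of degree at most $t$ equals $\sum_i p(x_i)g_i$, with $\deg g_i\le t-d$, plus a remainder. The remainder is a combination of the monomials $x^\alpha$ with $\alpha\in G$ and $|\alpha|\le t$. Every function on $G$ is polynomial, so the $|G|$ monomials $x^\alpha$ with $\alpha\in G$ form a basis of $k^G$. Consequently $\dim P_t-\dim P_{t-1}=c(t)$, and a polynomial that vanishes on $G$ has remainder zero.

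Consider the map $g\mapsto w^tg(x/w)$ from polynomials of degree at most $t$ to $S_t$. It fixes forms of degree $t$, sends multiples of $p(x_i)$ to multiples of $f_i$, and kills multiples of $\ell$. So it induces a surjection $P_t/\ell P_{t-1}\to(S/J)_t$. Hence
$$H_Z(t)\le c(t)+\dim N,\qquad N=\{g\in P_{t-1}:\ell g=0\}.$$
The functions in $N$ are supported on $Z$, so we regard $N$ as a subspace of $k^Z$.

**Step 2: take the top coefficient.** This device is familiar from Alon and Füredi [AF]; it is the Cayley–Bacharach relation of a grid. For $g\in k^G$, let $\lambda(g)$ be the coefficient of $(x_0\cdots x_n)^{d-1}$ in the monomial basis. Then $\lambda$ vanishes on $P_{\sigma-1}$.

The indicator function $1_\alpha$ of a point $\alpha\in G$ is a nonzero multiple of $\prod_i p(x_i)/(x_i-\alpha_i)$, so $\lambda(1_\alpha)\ne0$. Therefore
$$\langle g,u\rangle=\sum_{\alpha\in Z}\lambda(1_\alpha)\,g(\alpha)u(\alpha)$$
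is a nondegenerate pairing on $k^Z$. For $g\in N$ and $u\in S_{\sigma-t}$ we have $\langle g,u\rangle=\lambda(gu)=0$, since $gu\in P_{\sigma-1}$. Thus $\dim N\le r-\dim(S/I)_{\sigma-t}$, and
$$H_Z(t)\le c(t)+r-\dim(S/I)_{\sigma-t}. \tag{2}$$

**Step 3: read off the result.** If $t\le\sigma-d$, then $\dim(S/I)_{\sigma-t}=r$, and (2) gives $H_Z(t)\le c(t)$.

Next, $I_{d-1}=0$. Indeed, a nonzero $g\in I_{d-1}$ would give $gS_1=I_d$ by dimension, whereas $f_1$ and $f_2$ are coprime. So for $t>\sigma-d$ we have
$$\dim(S/I)_{\sigma-t}=h(\sigma-t)=c(\sigma-t)=c(t),$$
and (2) gives $H_Z(t)\le r$. Lemma 4 now proves (1), and with it (A).

### The value of the gap

Since $c(\sigma-d)=c(d)=r$, Lemma 4 applies with $t_1=\max\{d+1,\sigma-d\}$. We must show that $\tau=t_1$. This is clear unless $\sigma-d\ge d+2$.

In that case $d\ge5$ if $n=2$, $d\ge3$ if $n=3,4$, and $d\ge2$ if $n\ge5$. In each of these ranges
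$$c(d+1)-r=\binom{n+d}{n-1}-n(n+1)>0.$$
By Step 3 and Lemma 3, $H_Z(\sigma-d-1)=c(\sigma-d-1)=c(d+1)>r$. So (1) forces $\tau=\sigma-d$. ∎

## 4. Proof of Theorem 2

Let $n=2$. By Theorem 1 we may assume $s\ge3$. Minimality of $d$ gives $s\le d$.

### 4.1. Choose the matrix first

We start from a general matrix of the classical Gaeta shape and let it define the points. Put
$$a=d+2-2s,\qquad b=d+1-s,\qquad a_\pm=\max\{\pm a,0\}.$$
Take a general graded map
$$B:\ S(-d-2)^b\oplus S(-d-1)^{a_-}\longrightarrow S(-d)^s\oplus S(-d-1)^{a_+}.$$
It has one more row than it has columns. Since $a_+a_-=0$, every entry has degree 1 or 2. Let $I$ be its ideal of maximal minors.

The scheme defined by $I$ is finite and reduced, by the usual Bertini argument. On each affine chart of $\mathbb P^2$, the map $(B,z)\mapsto B(z)$ is a submersion, because it is linear and onto for fixed $z$. Among scalar matrices of this size, those with kernel of dimension at least 2 form a set that is empty or of codimension 6. Away from that set, the maximal minors define a smooth subscheme of codimension 2. A general $B$ therefore avoids the first set and, by generic smoothness, meets the second transversally.

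The Hilbert–Burch theorem [E, Theorem 20.15] says that a matrix of this shape, whose maximal minors generate an ideal $I$ of codimension at least 2, is injective with cokernel $I$. In particular $S/I$ has projective dimension at most 2, so $I$ is saturated. Thus $I=I(Z)$ for a finite set $Z$.

The minors have degrees $d$ and $d+1$, as prescribed by the target of $B$, because $b(d+2)=sd+a(d+1)$. So the Hilbert series of $S/I$ is
$$\frac{1-sT^d-aT^{d+1}+bT^{d+2}}{(1-T)^3}=\frac{1+2T+\dots+dT^{d-1}+bT^d}{1-T}.$$
Its coefficients equal $h(d-1)+b=r$ from degree $d$ on. Hence $Z$ has $r$ points and lies in $U$.

If $a\le0$, then $J=I$, and Lemma 4 applies with $t_1=d+1$. If $a>0$, then
$$I/J=\operatorname{coker}\bigl(L:S(-d-2)^b\to S(-d-1)^a\bigr), \tag{3}$$
where $L$ consists of the last $a$ rows of $B$. It is a general matrix of linear forms, and $b-a=s-1\ge2$.

**Proof of (B).** Here $s=(d+1)/2$, so $d=1,3$ fall under Theorem 1. For $d\ge5$ we have $a=1$, and $L$ is a row of at least three general linear forms. By (3), $I/J$ is one-dimensional and lies in degree $d+1$. Thus $H_Z(d+1)=r+1=c(d+1)$ and $H_Z(d+2)=r$. Apply Lemma 4. ∎

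### 4.2. General matrices of linear forms

The next lemma is known as the natural cohomology of general Steiner bundles on $\mathbb P^2$. The introduction of [CHS] deduces it from work of Göttsche–Hirschowitz and Coskun–Huizenga on prioritary sheaves, and [CHS] also treats even $b-a$ directly. We give a short proof, using Schwarzenberger's construction on a conic [Sch] and its analogue on a cubic.

We use one standard theorem: in characteristic zero, symmetric powers of a semistable bundle on a smooth projective curve are semistable [L, §6.4].

**Lemma 5.** *Let $b\ge a+2$ and $m\ge0$. For a general $a\times b$ matrix $L$ of linear forms in three variables, the map $L_m:S_{m-1}^b\to S_m^a$ is injective or surjective.*

*Proof.* Maximal rank is an open condition, so one example suffices. We may assume $a,m\ge1$. Put $q=b-a$. The dimension of the source minus that of the target is $(m+1)(qm-2a)/2$.

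*The cases $q=2,3$.* Let $C$ be a smooth plane curve of degree $q$, with coordinates $y_0,y_1,y_2\in H^0(\mathcal O_C(1))$. Let $A$ be a line bundle on $C$, of degree $a-1$ if $q=2$ and of degree $a$ if $q=3$. Then
$$H^1(A)=0,\qquad \dim H^0(A)=a,\qquad \dim H^0(A(1))=b.$$
Take $L=\sum x_iL_i$, where $L_i$ is the transpose of multiplication by $y_i$ from $H^0(A)$ to $H^0(A(1))$.

Identify $S_m^*$ with $D_m=k[X_0,X_1,X_2]_m$, so that the transpose of multiplication by $x_i$ is $\partial/\partial X_i$. Let $M$ be the kernel of $(y_0,y_1,y_2):\mathcal O_C^3\to\mathcal O_C(1)$. It has rank 2, degree $-q$, and no nonzero sections. There is an exact sequence
$$0\to\operatorname{Sym}^mM\to D_m\otimes\mathcal O_C\xrightarrow{\ \sum y_i\,\partial/\partial X_i\ }D_{m-1}\otimes\mathcal O_C(1)\to0,$$
because on each fibre the last map is a nonzero directional derivative.

Tensor with $A$ and take sections. The last map becomes the transpose of $L_m$. Its kernel is $H^0(E)$ and its cokernel is $H^1(E)$, where $E=\operatorname{Sym}^mM\otimes A$. We need one of these groups to vanish.

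If $q=2$, then $C\cong\mathbb P^1$ and $M\cong\mathcal O_{\mathbb P^1}(-1)^2$. So $E$ is a sum of copies of one line bundle on $\mathbb P^1$, and we are done.

If $q=3$, then $C$ is elliptic. The dual of a line subbundle of $M\subset\mathcal O_C^3$ is globally generated and nontrivial, so it has degree at least 2. As $-2<-3/2$, the bundle $M$ is semistable, and hence so is $E$.

- If $\deg E<0$, then $H^0(E)=0$.
- If $\deg E>0$, then $H^1(E)=H^0(E^*)^*=0$.
- If $\deg E=0$, choose a line bundle $\eta$ of degree zero that is not among the finitely many Jordan–Hölder factors of $E$. Then $\operatorname{Hom}(\eta,E)=0$, and we replace $A$ by $A\otimes\eta^{-1}$.

*The case $q\ge4$.* If $a\le m$, then $a+2$ general columns already give a surjection, by the case $q=2$. If $a>m$, take $L$ block diagonal, with general blocks of sizes $m\times(m+2)$ and $(a-m)\times(b-m-2)$. The first block gives a bijection. The second has maximal rank by induction on $q$. ∎

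### 4.3. End of the proof

By Lemma 5, we may assume that the map $L$ in (3) is injective or surjective in each degree $t$ with $d<t\le2d$.

If it is surjective in degree $t$, then $H_Z(t)=r$.

Suppose it is injective in degree $t$. A syzygy among the $s$ generators of $J$ has the form $Bv$ with $Lv=0$, so there is no nonzero syzygy in degree $t$. This forces $t<2d$, because there are Koszul syzygies in degree $2d$. Hence $H_Z(t)=h(t)-s\,h(t-d)=c(t)$.

In particular $L$ is surjective in degree $2d$, and Lemma 4 applies with $t_1=2d$. Finally,
$$c(d+e)-r=\frac e2\bigl(2d-(s-1)(e+3)\bigr)\qquad(0\le e<d).$$
The first positive $e$ for which the right side is nonpositive is $\max\{1,\lceil2d/(s-1)\rceil-3\}$. This is less than $d$, so it is the gap. ∎

## 5. Cases (C) and (D)

### Case (C)

The Ideal Generation Conjecture says that, for general $Z$, the number of minimal generators of $I(Z)$ in degree $d+1$ is
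$$\max\{0,\ h(d+1)-r-(n+1)s\}.$$
The inequality in (C) says precisely that this number is zero. So whenever that conjecture holds, $H_Z(d+1)=r$, and Lemma 4 applies with $t_1=d+1$.

For the unconditional assertion, $n=2$ is covered by Theorem 2. If $d=1$, then $s\le n$ and Theorem 1 applies. For $d\ge2$, the Ideal Generation Conjecture is a theorem of Ballico [B] when $n=3$ and of Walter [W] when $n=4$.

### Case (D)

Theorem 2 replaces the column $n=2$. For each remaining pair $(n,r)$, the computation in [GKS, §5] exhibits a configuration in $U$ whose Hilbert function agrees with (1) up to degree $\tau$. (The cases $s\le n$, where $\tau$ may be infinite, are covered by Theorem 1.) Lemma 4 turns each such example into a proof of (1).

For fixed $n$, $d$ and $\tau$, only the smallest and the largest $r$ need to be checked.

**Proposition 6.** *Fix $n$. Let $r_1<r<r_2$ have the same $d$, and suppose that $r_1$ and $r_2$ have the same finite value $t_1$ of $\tau$. If (1) holds for $r_1$ and for $r_2$ general points, then it holds for $r$ general points.*

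*Proof.* Choose general sets $Z_1\subset Z\subset Z_2$ of sizes $r_1,r,r_2$. Extend a basis of $I(Z)_d$ to a basis of $I(Z_1)_d$. By (1) for $Z_1$ and Lemma 3, all the kernels $K_i$ of the longer sequence vanish in degrees less than $t_1-d$. The first $s$ of them are the kernels for $Z$. So $H_Z(t)=c(t)$ for $t<t_1$.

For degree $t_1$ we argue as in [GKS, Corollary 4.5]. The space $J(Z)_{t_1}$ contains $J(Z_2)_{t_1}=I(Z_2)_{t_1}$. It also contains $y^{t_1-d}I(Z)_d$ for a general linear form $y$, and these forms take arbitrary values on $Z_2\setminus Z$. Hence $J(Z)_{t_1}=I(Z)_{t_1}$. Apply Lemma 4. ∎

For example, let $n=10$ and $d=3$. Then $\tau=4,5,6,7,8$ for $r$ in the intervals
$$[67,214],\quad[215,244],\quad[245,257],\quad[258,264],\quad[265,267],$$
respectively. So ten computations replace 201.

There is a reason why a general argument for $n\ge3$ seems hard. By Lemma 3 and semicontinuity, (1) implies Fröberg's conjecture for $s$ general forms of degree $d$ in all degrees below $\tau$. That conjecture remains open in four or more variables; see [BDL].
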